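\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\begin{document}
\sloppy

\title{Fair mixing under dichotomous preferences: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aziz, Bogomolnaia and Moulin proved three theorems about rules that mix public outcomes when voters only report likes and dislikes. We give short, self-contained proofs of all three.

The \textit{Egalitarian} rule is Excludable Strategyproof because, if a lie paid, a single mixture would beat either the truthful or the manipulated optimum. The proof takes one paragraph, with no induction and no classification of lies.

The \textit{Conditional Utilitarian} and \textit{Random Priority} rules are both averages of weighted approval votes, so one argument settles their incentives. The efficiency guarantee of the former comes from one linear functional.

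The \textit{Nash Max Product} rule fails Excludable Strategyproofness with seven agents, in an example that can be checked by mental arithmetic.
\end{abstract}

\section{Introduction}

A group must divide a budget, or its time, between several public outcomes. Each member approves some of them and cares about their total share. In this model efficiency and strategyproofness cannot be combined with a guaranteed utility of $1/n$ for each of the $n$ agents \citep{BMS05}. \citet{ABM17}, henceforth ABM, showed that the conflict disappears if an agent can be barred from the outcomes she claims to dislike: the leximin rule then has all three properties. This is their Theorem 1. Their Theorems 2 and 3 describe what is possible if we give up efficiency or incentives instead.

\paragraph{\textit{Our results}.}

Our main contribution is a direct proof of Theorem 1. We take a mixture on the segment joining the truthful and the manipulated optimum, close to the latter. If the lie is profitable, this mixture lifts every agent who is affected by the lie above the lowest utility that any of them gets at either end. So one of the two ends was not optimal.

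We also prove Theorems 2 and 3 in full, keeping the numbering of ABM. The main savings are a common treatment of the two random dictator rules, a proof of the efficiency bound that needs no partition of agents or outcomes and no calculus, and a counterexample with 7 agents in place of examples with 36 and 860. No result of ABM is used. The only research result we import is the hardness of counting vertex covers, for the complexity statement in Theorem 2.

\section{Related literature}

We know two earlier proofs of Theorem 1. ABM treat separately the lies that add likes and those that remove them, and run an induction on the stages of the leximin algorithm. \citet{BLS22} extend the theorem to cake sharing; their proof uses four lemmas and passes through two auxiliary reports. Both papers move slightly from one optimum toward another, as we do. Our choice of the lowest affected agent comes from the standard proof that the leximin profile is unique; see Proposition 3.1 in \citet{BLS22}. What we add is the observation that, at the right point of the segment, this uniqueness argument works across two different problems. \citet{Mou17} has a related incentive result for leximin rules on convex sets, with single-peaked preferences.

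The Conditional Utilitarian rule and its strategyproofness are due to \citet{Dud15}. Writing a lexicographic order with geometric weights is a standard device. In Theorem 2, the proof of statement $ii)$ is essentially that of ABM. Our lower bound keeps their agent scores and their estimate $2/\sqrt p-1/p$. Our two inefficient problems are variants of theirs, the second of which goes back to \citet{BMS02}. Statement $iv)$ is due to \citet{ABB13}, and we follow their interpolation method.

For the Nash rule, the two fair share properties follow from the first order condition as in ABM and, for the core, in \citet{FGM16}. \citet{BBG22} prove a stronger participation property. \citet{BLS22} give a manipulation that can be checked by hand in their more general model, and \citet{ALV26} show that no lie more than doubles an agent's utility.

\section{The Model}

A \textit{problem} $M=(N,A,u)$ consists of a set $N$ of $n$ agents, a finite set $A$ of outcomes, and a nonzero vector $u_i\in\{0,1\}^A$ for each agent. The \textit{column} of outcome $a$ is the set $N_a=\{i: u_{ia}=1\}$ of agents who like it. A \textit{mixture} $z\in\Delta(A)$ gives agent $i$ the utility $U_i=u_i\cdot z$. We write $U=u\cdot z$ for the utility profile, $\Phi(M)$ for the convex and compact set of feasible profiles, and $U_S=\sum_{i\in S}U_i$.\smallskip

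\textbf{Definition 1} \textit{A rule assigns to each problem a profile $F(M)\in\Phi(M)$ and a set $f(M)$ of mixtures implementing it. It is efficient if $F(M)$ is never Pareto dominated in $\Phi(M)$. Its worst case efficiency $\varepsilon(n)$ is the infimum of the numbers $\varepsilon$ such that $F(M)\le\varepsilon V$ for some $n$-agent problem $M$ and some $V\in\Phi(M)$.}\smallskip

For the Egalitarian and Nash rules, $f(M)$ contains all the mixtures implementing $F(M)$. The two random dictator rules are defined by a lottery over columns. For them $f(M)$ contains the mixtures obtained by splitting the probability of each column, in any way, between the outcomes having that column (see Remark 2).

\section{Incentives under exclusion; the Egalitarian rule}

Let $M'=(N,A,u')$ differ from $M$ only in the report of agent $i$, and let $\wedge$ denote the coordinate-wise minimum. The following are required for all such $M,M',i$ and all $z'\in f(M')$:
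\begin{align*}
\textbf{Strategyproofness}\text{ (SP):}&\quad F_i(M)\ge u_i\cdot z',\\
\textbf{Excludable Strategyproofness}\text{ (EXSP):}&\quad F_i(M)\ge (u_i\wedge u_i')\cdot z',\\
\textbf{Individual Fair Share}\text{ (IFS):}&\quad F_i(M)\ge 1/n.
\end{align*}
The leximin order $\succ$ sorts two profiles increasingly and compares them lexicographically. The \textbf{Egalitarian rule} (EGAL) maximizes it over $\Phi(M)$. We need one property of this order:
\begin{equation}\label{lex}
\text{if $V$ and $W$ agree outside $D\neq\varnothing$ and }\min_{j\in D}W_j>\min_{j\in D}V_j,\text{ then }W\succ V.
\end{equation}
Indeed, with $t=\min_D V_j$, each value below $t$ occurs equally often in $V$ and $W$, while $t$ occurs less often in $W$.\smallskip

\textbf{Theorem 1} \textit{EGAL is efficient and satisfies EXSP and IFS.}\smallskip

\textbf{Proof}

A Pareto improvement is a leximin improvement, so EGAL is efficient. Giving weight $1/n$ to a liked outcome of each agent makes the minimum utility at least $1/n$, whence IFS.

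For EXSP, let $z$ and $z'$ be optimal in $M$ and $M'$, with profiles $U=u\cdot z$ and $U'=u'\cdot z'$, and suppose $(u_i\wedge u_i')\cdot z'>U_i$. Choose $0<\delta<1$ so small that $y=(1-\delta)z'+\delta z$ still satisfies $(u_i\wedge u_i')\cdot y>U_i$. Set
\[
D=\{j:U_j\ne U_j'\},\qquad t=\min_{j\in D}\min\{U_j,U_j'\}.
\]
Note that $i\in D$, so $t\le U_i$. Whether we evaluate $y$ by $u$ or by $u'$:
\begin{itemize}
\item an agent $j\notin D$ gets exactly $U_j=U_j'$;
\item an agent $j\in D\setminus\{i\}$ gets a utility strictly between $U_j$ and $U_j'$, hence more than $t$;
\item agent $i$ gets at least $(u_i\wedge u_i')\cdot y>U_i\geq t$.
\end{itemize}
One of $U,U'$ takes the value $t$ on $D$. By (\ref{lex}), either $u\cdot y\succ U$ or $u'\cdot y\succ U'$. Both contradict optimality. $\blacksquare$\smallskip

\textit{Remark 1.} With no liar, the same argument shows that two optimal profiles cannot differ, so EGAL is well defined. With several liars, a small $\delta$ works for all of them at once, so no coalition can make all its members strictly better off under exclusion. We used only that utilities are linear on a convex set. The proof therefore also gives the cake sharing theorem of \citet{BLS22}: cut the cake at all true and reported breakpoints, and let $z$ list the lengths selected in the pieces.

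\section{Incentives without exclusion; two random dictator rules}

Let $M(-i)$ be the problem without agent $i$, and $U_i(-i)=\max_{y\in f(M(-i))}u_i\cdot y$. We add two axioms.\smallskip

\textbf{Strict Participation} (PART$^*$): $F_i(M)\ge U_i(-i)$, strictly if $U_i(-i)<1$.\smallskip

\textbf{Unanimous Fair Share} (UFS): if all agents in $S$ have the same preferences, each of them gets at least $|S|/n$.\smallskip

The \textbf{Conditional Utilitarian rule} (CUT) draws a \textit{leader} uniformly from $N$, then draws uniformly one of the largest distinct columns containing her. The \textbf{Random Priority rule} (RP) draws an ordering of $N$ uniformly and takes the lexicographically best column for that ordering. We call its first agent the leader.\smallskip

\textbf{Theorem 2}

\noindent $i)$ \textit{CUT and RP satisfy SP, PART$^*$ and UFS.}

\noindent $ii)$ \textit{In every problem $U_N^{cut}\ge U_N^{rp}$, and in some problems $U^{cut}$ Pareto dominates $U^{rp}$. Whenever $U^{rp}$ is efficient, $U^{cut}$ is efficient too.}

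\noindent $iii)$ \textit{For all $n$,}
\[
\varepsilon^{cut}(n)\ \ge\ 1-(1-n^{-1/3})^3\ =\ \frac1n+\Big(1-\frac1{n^{1/3}}\Big)\frac3{n^{1/3}}.
\]
\textit{For $n\ge8$,}
\[
\varepsilon^{cut}(n)\le\frac{3}{\lfloor n^{1/3}\rfloor}=O(n^{-1/3}),\qquad
\varepsilon^{rp}(n)\le\frac{2\lceil\log_2n\rceil+2}{n}=O\Big(\frac{\ln n}{n}\Big).
\]

\noindent $iv)$ \textit{CUT is computable in polynomial time, while computing RP is \#P-complete.}\smallskip

\textbf{Proof} (for statement $iv)$ see Section 7)

\noindent\textit{Step 1: statement $i)$.}
Given positive weights $w_j$, a \textit{weighted vote} draws uniformly one of the \textit{winners}, which are the distinct columns of largest total weight. Both rules are weighted votes with random weights that do not depend on the reports. In CUT the leader weighs $n$ and the others $1$. In RP the $k$-th agent weighs $2^{-k}$. In both cases every winner contains the leader, which gives UFS.

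Fix $w$ and $i$. Call $N_a\setminus\{i\}$ the \textit{trace} of $a$ and its weight the \textit{score} of $a$. Neither depends on the report of $i$. Let $m$ be the top score. If $i$ likes an outcome of score above $m-w_i$, then when she is truthful every winner contains her, and she gets $1$.

Otherwise let $t$ be the number of distinct traces of score $m$, and $r$ the number of distinct traces of score $m-w_i$ among the outcomes she likes. Truth gives her $r/(r+t)$. Under any report, the column of an outcome she truly likes weighs at most $m$, so it can win only if the winning weight is exactly $m$. In that case the $t$ top traces are winners and belong to no outcome she likes, while at most $r$ winners belong to outcomes she likes. She gets at most $r/(r+t)$. Averaging over $w$ proves SP.

Conditional on $i$ not being the leader, the weights of the others implement the rule in $M(-i)$, where the winners are the traces of score $m$. If one of these belongs to an outcome $i$ likes, voting gives her $1$, as we just saw. If none does, abstaining gives her $0$. As leader she gets $1$. Hence $F_i(M)\ge\frac1n+(1-\frac1n)U_i(-i)$, which implies PART$^*$.\smallskip

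\noindent\textit{Step 2: statement $ii)$.}
Both rules draw a column containing the leader, and CUT draws a largest one, so $U_N^{cut}\ge U_N^{rp}$.

Take six agents, with columns $\{1,2,3\}$, $\{4,5,6\}$ and all pairs. CUT gives $1/2$ to everyone. RP sometimes draws a pair, so by symmetry it gives less than $1/2$ to everyone.

CUT draws only inclusion-maximal columns. RP draws each of these with positive probability, namely whenever its members come first. So $U^{rp}=\lambda U^{cut}+(1-\lambda)V$ for some $\lambda>0$ and $V\in\Phi(M)$, and a Pareto improvement of $U^{cut}$ yields one of $U^{rp}$.\smallskip

\noindent\textit{Step 3: the lower bound for CUT.}
Let $s_i$ be the size of the largest column containing $i$, let $p=\max_i s_i$, and set $h(a)=\sum_{i\in N_a}1/s_i$. Clearly $h(a)\le1$, so every feasible profile $V=u\cdot z$ satisfies $\sum_iV_i/s_i=\sum_az_ah(a)\le1$. Thus $U^{cut}\le\varepsilon V$ implies that $\varepsilon$ is at least the expectation of $h$ under CUT. Leader $j$ draws a column of size $s_j$ containing her, for which
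\[
h(a)\ \ge\ \frac1{s_j}+\frac{s_j-1}{p}\ \ge\ \frac2{\sqrt p}-\frac1p\ =\ 1-(1-p^{-1/2})^2 .
\]
At least $p$ leaders have $s_j=p$, and for them $h(a)=1$. Therefore
\[
1-\varepsilon\ \le\ \Big(1-\frac pn\Big)(1-p^{-1/2})^2\ \le\ \Big(1-\frac{p/n+2p^{-1/2}}{3}\Big)^3\ \le\ (1-n^{-1/3})^3,
\]
by two applications of the inequality between arithmetic and geometric means.\smallskip

\noindent\textit{Step 4: the upper bound for CUT.}
Let $k=\lfloor n^{1/3}\rfloor\ge2$, and split $N$ into $B$, of size $k^2$, and $C$. The columns are $B$, all $k$-subsets of $C$, and all sets made of one member of $C$ and $k$ members of $B$. A leader in $B$ draws $B$, and a leader in $C$ draws a column of the third kind. So members of $C$ get $1/n$, and members of $B$ get at most $k^2/n+1/k\le2/k$. Now put weight $2/3$ on $B$ and spread $1/3$ evenly over the $k$-subsets of $C$. Members of $B$ get $2/3$ and members of $C$ at least $k/(3n)$. Everyone gets at least $k/3$ times her CUT utility.\smallskip

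\noindent\textit{Step 5: the upper bound for RP.}
Let $\ell=\lceil\log_2n\rceil$. Split $N$ into two halves of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. The columns are the two halves and all $\ell$-subsets of $N$. The winner always contains the first $\ell$ agents. So it contains $i$ only if she is one of them, or if they are all among the at most $n/2$ other members of her half. Hence $U_i^{rp}\le\ell/n+2^{-\ell}\le(\ell+1)/n$. Mixing the two halves equally gives everyone $1/2$. $\blacksquare$\smallskip

\textit{Remark 2.} Definition 2 of ABM formally lets $f(M)$ contain every mixture implementing $F(M)$. For CUT and RP their proofs concern the mixtures that these rules construct, as ours do, and statement $i)$ must be read that way. To see why, take a problem from Step 4 or 5 with $U=F(M)\le\varepsilon V$ and $\varepsilon<n/(n+1)$. Add all subsets of columns as new columns. Then $U$ is unchanged and $U/\varepsilon$ is feasible, so $U$ can be implemented with weight at least $1-\varepsilon$ on an outcome nobody likes. A newcomer who likes only this outcome gets $1/(n+1)<1-\varepsilon$ by voting.

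\section{Guarantees for groups; the Nash Max Product rule}

The \textbf{Nash Max Product rule} (NMP) maximizes $\sum_i\ln U_i$ over $\Phi(M)$. The last two axioms bear on $U=F(M)$ and on every nonempty $S\subseteq N$.\smallskip

\textbf{Average Fair Share} (AFS): if $S\subseteq N_a$ for some $a$, then $U_S/|S|\ge|S|/n$.\smallskip

\textbf{Core Fair Share} (CFS): no $V\in\Phi(M)$ satisfies $\frac{|S|}{n}V_i\ge U_i$ for all $i\in S$ with at least one strict inequality.\smallskip

\textbf{Theorem 3}

\noindent $i)$ \textit{NMP is efficient and satisfies PART$^*$, AFS and CFS.}

\noindent $ii)$ \textit{NMP violates EXSP.}\smallskip

\textbf{Proof}

Efficiency is immediate. By concavity, a positive profile $U\in\Phi(M)$ is optimal if and only if it meets the first order condition
\begin{equation}\label{foc}
\sum_{i\in N}\frac{V_i}{U_i}\le n\ \text{ for all }V\in\Phi(M),\quad\text{equivalently}\quad\sum_{i\in N_a}\frac1{U_i}\le n\ \text{ for all }a.
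\end{equation}

\noindent\textit{Step 1: AFS and CFS.}
If $S\subseteq N_a$, the Cauchy--Schwarz inequality gives $|S|^2/U_S\le\sum_{i\in S}1/U_i\le n$. A profile $V$ violating CFS would give $\sum_{i\in S}V_i/U_i>n$.\smallskip

\noindent\textit{Step 2: PART$^*$.}
Let $y\in f(M(-i))$ and $V=u\cdot y$. Adding (\ref{foc}) for $M$ and for $M(-i)$ gives
\[
\frac{V_i}{U_i}+\sum_{j\ne i}\Big(\frac{V_j}{U_j}+\frac{U_j}{V_j}\Big)\le2n-1 .
\]
Each bracket is at least $2$, so $V_i\le U_i$, with equality only if $V=U$. In that case pick an outcome $a$ that $i$ likes with $y_a>0$. The numbers $\sum_{j\in N_b\setminus\{i\}}1/V_j$, for $b\in A$, are at most $n-1$ and have $y$-average $n-1$. So the one for $b=a$ equals $n-1$. Now (\ref{foc}) for $M$ gives $1/U_i\le1$, that is $V_i=U_i=1$.\smallskip

\noindent\textit{Step 3: statement $ii)$.}
In the following problem agent 1 likes only $a$, but may claim to like $b$ as well.
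\[
\begin{array}{c|cccccc|cc}
 & a & b & c_1 & c_2 & c_3 & c_4 & 1/(7U_i) & 1/(7U_i')\\ \hline
1 & 1 & 0\to1 & 0 & 0 & 0 & 0 & 1/3 & 1/5\\
2 & 1 & 0 & 0 & 1 & 1 & 1 & 1/6 & 1/5\\
3 & 1 & 0 & 1 & 0 & 1 & 1 & 1/6 & 1/5\\
4 & 1 & 0 & 1 & 1 & 0 & 1 & 1/6 & 1/5\\
5 & 1 & 0 & 1 & 1 & 1 & 0 & 1/6 & 1/5\\
6 & 0 & 1 & 1 & 1 & 0 & 0 & 1/2 & 2/5\\
7 & 0 & 1 & 0 & 0 & 1 & 1 & 1/2 & 2/5
\end{array}
\]
Here $U$ is the profile of $z=\frac17(3,0,1,1,1,1)$ in the true problem, and $U'$ is the reported profile of $z'=\frac1{14}(7,3,1,1,1,1)$ after the lie. In each problem, the corresponding numbers on the right add up to $1$ over the supporters of every outcome. By (\ref{foc}) both mixtures are optimal. The lie raises the share of $a$ from $3/7$ to $1/2$. $\blacksquare$

\section{Computation}

We prove statement $iv)$ of Theorem 2. CUT only requires comparing columns and their sizes. For RP, $n!$ times the probability of a column counts the orderings passing a polynomial time test, so the problem is in \#P.

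For hardness we give a Turing reduction from counting the vertex covers of a graph, which is \#P-complete \citep{PB83}. Let the graph have a set $X$ of $m$ vertices and at least one edge. The agents are $X$, a set $R$ of $r$ dummies, and one more agent $o$. The columns are $X\cup R$ and, for each edge $e$, the set $\{o\}\cup(X\setminus e)$. The winner always contains all predecessors of $o$. So it contains $o$ exactly when these include no dummy and do not form a vertex cover.

Generate the ordering by independent uniform arrival times in $[0,1]$. Let $q(x)$ be the probability that a set containing each vertex independently with probability $x$ is not a cover. It is a polynomial, say $q(x)=\sum_{k=0}^m\gamma_k(1-x)^k$. Conditioning on the arrival time of $o$,
\[
U_o^{rp}=\int_0^1(1-x)^r q(x)\,dx=\sum_{k=0}^m\frac{\gamma_k}{r+k+1}.
\]
For $r=0,\dots,m$ this is a linear system with the invertible Hilbert matrix. Solving it gives $q$ in polynomial time, and the number of covers is $2^m(1-q(1/2))$. $\blacksquare$

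\section{Conclusion and an Open Question}

1) The incentive property of the Egalitarian rule rests on convexity and on property (\ref{lex}) alone. Dichotomous preferences serve only to give exclusion its natural meaning.\smallskip

\noindent 2) ABM asked for the smallest problems in which NMP violates EXSP. Their examples have four outcomes and at least 36 agents, while ours has six outcomes and seven agents. We do not know whether six agents suffice.

\end{document}
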